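\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{warning}[theorem]{Warning}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathsf{C}}
\newcommand{\oC}{\overline{\mathsf{C}}}
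\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\la}{\lambda}
\newcommand{\tW}{\widetilde{W}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Spr}{Spr}
\DeclareMathOperator{\IC}{IC}

\title[Hikita--Nakajima conjecture for arbitrary nilpotent orbits]{Graded traces and the refined Hikita--Nakajima conjecture for arbitrary nilpotent orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $e$ be a nilpotent element in the Langlands dual of a semisimple Lie algebra. Hoang, Krylov and Matvieievskyi proved a refined Hikita--Nakajima conjecture for the Slodowy variety of $e$ when $e$ is regular in a Levi subalgebra, and conjectured an extension to all $e$. We show that this extension fails for $e$ of type $F_4(a_2)$. We then prove it for every $e$, in every type, after replacing the Cartan subquotient by the quotient of it that is detected by graded traces. The replacement changes nothing when $e$ is regular in a Levi, and in general it removes only nilpotent elements from the algebra being compared.

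The main step is a computation of the Galois invariant twisted traces on the canonical quantization attached to a distinguished $e$. They are dual to the invariants of the component group in the homology of the Springer fiber.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Symplectic duality for Slodowy varieties}
Let $\fg$ be a complex semisimple Lie algebra with Cartan subalgebra $\fh$ and Weyl group $W$. Let $G\supset T$ be the corresponding simply connected group and its maximal torus. Fix an $\mathfrak{sl}_2$-triple $(e,h,e_-)$ in the Langlands dual algebra $\fg^\vee$, with $h\in\fh^\vee=\fh^*$. We write $\cB$ for the flag variety of $\fg^\vee$, and $\cB_e\subset\widetilde S(e)\subset T^*\cB$ for the Springer fiber and the Slodowy variety. Let $A$ be the component group of the centralizer of $e$. Choose a Levi subalgebra $\fl^\vee$ in which $e$ is distinguished. Let $T_e$ be the connected center of $L^\vee$, and let $\fz$ be its Lie algebra.

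Losev, Mason-Brown and Matvieievskyi \cite[Section 9.3]{LMBM} proposed a symplectic dual $X$ of $\widetilde S(e)$. If $e$ is distinguished, then $X$ is the affinization of the universal $G_{\mathrm{ad}}$-equivariant cover of the Barbasch--Vogan dual $\OO\subset\fg^*$ of the orbit of $e$. In this case we write $\Gamma$ for the Galois group of the cover and $\cA$ for the canonical quantization of $X$.

In general, $X$ has a partial resolution fibered over $G/P$, where $P$ is a parabolic with Levi factor $L$. Its quantization over $\fz$ is a sheaf of algebras $\cD$ on $G/P$, induced from the algebra $\cA_L$ attached to $(\fl^\vee,e)$. We write $\cD_w$ for the sections of $\cD$ on the standard affine chart around the fixed point $wP$, where $w\in W/W_L$.

\subsection{Hikita--Nakajima conjectures}
Fix a regular dominant coweight $\nu$. It grades all the algebras above. The \emph{Cartan subquotient} of a graded algebra $B=\bigoplus_iB^i$ is
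\[
\cC_\nu(B)=B^0\Big/\sum_{i>0}B^{-i}B^i .
\]
Equivariant Chern classes and the quantum comoment map give two homomorphisms
\[
H^*_{T_e\times\CC^\times}(\widetilde S(e))\ \xleftarrow{\ \mathsf a\ }\ \CC[\fh^*\oplus\fz,\hbar]\ \xrightarrow{\ \mathsf b\ }\ \bigoplus_{w\in W/W_L}\cC_\nu(\cD_w)[\hbar],
\]
see Section \ref{sec_general} for the normalizations. The image of $\mathsf a$ is the image of the equivariant cohomology of $T^*\cB$. Hoang, Krylov and Matvieievskyi made the following conjectures.

\begin{conj}[{\cite[Section 10.4.2]{HKM}}]\label{conj_image}
For every $e$ there is an isomorphism $\Img\mathsf a\simeq\Img\mathsf b$.
\end{conj}

\begin{conj}[{\cite[Section 10.4.1]{HKM}}]\label{conj_dist}
Let $e$ be distinguished, and let $A'$ be the kernel of the map from $A$ to Lusztig's quotient. Then $H^*(\cB_e^h)^{A'}\simeq\cC_\nu(\cA)$.
\end{conj}

The main theorem of \cite{HKM} proves Conjecture \ref{conj_image}, together with a version for parabolic Slodowy varieties, when $e$ is \emph{regular} in $\fl^\vee$. In that case $\cA_L=\CC$, the variety $X$ has a symplectic resolution, and both sides can be computed at isolated fixed points. All three properties are lost for other $e$.

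Let us list the related results. The original conjecture is due to Hikita \cite{Hikita}, who treated type $A$. For distinguished $e$, the known cases concern special families: subregular elements \cite{Shlykov,CHY} and elements with two Jordan blocks \cite{Hoang}. For quiver varieties, see \cite{KTWWY,KS} and the recent preprint \cite{OAI}. A quantum version, phrased in terms of graded traces, was formulated by Kamnitzer, McBreen and Proudfoot \cite{KMP}. They proved it for the Springer resolution and for hypertoric varieties. Dinkins, Karpov and Krylov \cite{DKK} recently refined it and proved it for ADE quivers with minuscule framing and for the Jordan quiver. We know of no earlier result that covers all distinguished elements.

\subsection{Main results}
We begin with a counterexample.

\begin{prop}\label{intro_counter}
Let $e$ be of type $F_4(a_2)$. Then $\Gamma=1$, $A'=A$, and for every $\nu$ we have $\dim\cC_\nu(\cA)>\dim H^*(\cB_e^h)^A$. Both Conjectures \ref{conj_image} and \ref{conj_dist} fail for this $e$.
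\end{prop}

The refinement of \cite{HKM} removes torsion over the equivariant parameters. A second kind of torsion, over the parameter $q$ of graded traces, has to be removed as well.

\begin{definition}
A \emph{$q$-trace} on a graded algebra $B$ is a linear map $\tau\colon B^0\to\CC[[q]]$ such that $\tau(ba)=q^i\tau(ab)$ for all $a\in B^i$, $b\in B^{-i}$, $i\geqslant0$. Its constant term is a functional on $\cC_\nu(B)$. Let $\oC_\nu(B)$ be the quotient of the vector space $\cC_\nu(B)$ by the common kernel of these functionals.
\end{definition}

Equivalently, when the target of the universal $q$-trace is finitely generated, $\oC_\nu(B)$ is the fiber at $q=0$ of its torsion free quotient. Let $\overline{\mathsf b}$ be the composition of $\mathsf b$ with the projection to $\bigoplus_w\oC_\nu(\cD_w)[\hbar]$. Our main result is the following.

\begin{theorem}\label{intro_main}
For every nilpotent $e\in\fg^\vee$ and every $\nu$ we have $\ker\mathsf a=\ker\overline{\mathsf b}$. Thus there is an isomorphism of graded $\CC[\fh^*\oplus\fz,\hbar]$-algebras
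\[
\Img\big(H^*_{T_e\times\CC^\times}(T^*\cB)\to H^*_{T_e\times\CC^\times}(\widetilde S(e))\big)\ \simeq\ \Img\overline{\mathsf b}.
\]
Moreover, the surjection $\Img\mathsf b\to\Img\overline{\mathsf b}$ has nilpotent kernel.
\end{theorem}

If $e$ is regular in $\fl^\vee$, then $\overline{\mathsf b}=\mathsf b$, and we recover the theorem of \cite{HKM} for $\widetilde S(e)$. The last statement shows that the unmodified Conjecture \ref{conj_image} always holds up to nilpotents. We deduce Theorem \ref{intro_main} from the distinguished case, where we prove more. For $g\in G$, a \emph{$g$-trace} on $\cA$ is a functional $\tau$ with $\tau(ab)=\tau((g^{-1}\cdot b)a)$, cf.\ \cite{ES}.

\begin{theorem}\label{intro_dist}
Let $e$ be distinguished.

$(a)$ For every regular $t\in T$, the space of $\Gamma$-invariant $t$-traces on $\cA$ is dual to $H_*(\cB_e)^A$. Its monodromy is given by the Springer action and by exponentials of Chern classes.

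$(b)$ For every $\nu$ there is an isomorphism $\oC_\nu(\cA)^\Gamma\simeq H^*(\cB_e^h)^A$ of quotients of $\CC[\fh^*]$.
\end{theorem}

Here is the idea of the proof. Twisted traces form a $D$-module on $G$, which is a quotient of the Harish-Chandra system. Its monodromy is therefore described by a quotient of an explicit module $\cR$ over $\CC W\ltimes S(\fh)$. The same $\cR$ is the homology of a conormal variety in $T^*\cB$, and $H_*(\cB_e)^A$ is another quotient of it. We first match the two quotients in degree zero, using characters. An argument with infinitesimal characters then shows that every functional on $H_*(\cB_e)^A$ gives a trace. To see that there are no other traces, we prove that the kernel of $\cR\to H_*(\cB_e)^A$ is generated in degree zero. This is the central point, and it follows from the relative hard Lefschetz theorem.

Several ingredients have a history. Graded traces entered the subject in \cite{KMP}. Quotients of the Harish-Chandra system by primitive ideals were studied by Hotta and Kashiwara \cite{HK2}. Invariant eigendistributions were related to the homology of conormal varieties by Rossmann \cite{Rossmann}. Presentations of $H_*(\cB_e)$ over $\CC W\ltimes S(\fh)$ were studied by Kato \cite{Kato}.

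\begin{warning}
We do not treat parabolic Slodowy varieties, and we compute only the $\Gamma$-invariant part of $\oC_\nu(\cA)$. This is the part that enters Conjecture \ref{conj_image}.
\end{warning}

\subsection{Structure of the paper}
Section \ref{sec_prelim} collects the known results that we use. Section \ref{sec_coh} deals with the cohomological side, and Section \ref{sec_counter} contains the counterexample. Section \ref{sec_traces} relates traces, $D$-modules and Cartan subquotients. The main theorems are proved in Section \ref{sec_main}. Section \ref{sec_further} gives a corollary and two open questions.

\section{Preliminaries}\label{sec_prelim}

\subsection{Notations}
Let $\Delta^+$ be the set of positive roots of $\fg$, and let $\rho$ be their half sum. Set $U=U(\fg)$ and $R=\CC[\fh^*]=S(\fh)$. We embed $R$ in $U$ by $x\mapsto x+\rho(x)$ for $x\in\fh$. Let $M(\mu)$ be the Verma module with highest weight $\mu-\rho$. Then $R$ acts on its highest weight vector by the evaluation $\ev_\mu$. We have $\cC_\nu(U)=R$, and the center of $U$ maps isomorphically onto $R^W$.

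Let $\la\in\fh^*$ be dominant, with stabilizer $W_\la$. Let $\fm_\la$ be the corresponding maximal ideal of the center, and $U_\la=U/\fm_\la U$. Set
\[
\cR=\cC_\nu(U_\la)=R/\fm_\la R=\bigoplus_{\mu\in W\la}\cR(\mu),
\]
where $\cR(\mu)$ is the local factor at $\mu$. For $x\in\fh$, let $x^\circ\in\cR$ be the nilpotent part of $x$. Its component in $\cR(\mu)$ is $x-\mu(x)$.

We make $\cR$ a module over $\tW=\CC W\ltimes S(\fh)$ as follows: $x\in\fh$ acts by $x^\circ$, and $W$ acts by the natural action \emph{twisted by the sign}. This module is graded, $\cR=\bigoplus_{k\geqslant0}\cR_k$, with $\fh$ in degree one. It is induced from the module $\cR(\la)$ over $\CC W_\la\ltimes S(\fh)$, which is the coinvariant algebra of $W_\la$ tensored with $\sgn$. The nilradical of $\cR$ is $\cR_{>0}$, and $\cR_0^*$ has the basis $\{\ev_\mu\}$.

We call $\langle\nu,\mu\rangle$ the \emph{level} of $\cR(\mu)$. The \emph{leading part} of an element of $\cR$ is its nonzero component of minimal level. For an element of $\cR^*$ it is the nonzero component of maximal level. For a subspace of $\cR$ or $\cR^*$, we denote by $\gr$ the span of the leading parts. Then $\gr(\cK^\perp)=(\gr\cK)^\perp$ for every subspace $\cK\subset\cR$.

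\subsection{Canonical quantizations}
Let $e$ be distinguished. Then $e$ is even, so $\la=h/2$ is integral. We choose it to be dominant. The algebra $\cA$ carries an action of $G\times\Gamma$ and a quantum comoment map $U\to\cA$, which makes it a Harish-Chandra bimodule.

\begin{prop}\label{prop_LMBM}
$(a)$ The image of $U\to\cA$ is $\cA^\Gamma$. The kernel is the maximal ideal $I$ containing $\fm_\la$, and the associated variety of $I$ is $\overline\OO$.

$(b)$ The category of Harish-Chandra $U/I$-bimodules with an action of $G_{\mathrm{ad}}$ is monoidally equivalent to the category of finite dimensional $\Gamma$-modules. Under this equivalence $\cA$ corresponds to the algebra of functions on $\Gamma$.
\end{prop}

For (a) see \cite[Proposition 9.2.1, Corollary 6.5.6]{LMBM} and \cite{MBM}. For (b) see \cite[Section 6.6]{LMBM}.

Recall also the following properties of the maximal ideal with a dominant infinitesimal character $\la$, see \cite{Jantzen}. It is the annihilator of the simple quotient $L(\la)$ of $M(\la)$. It contains every proper ideal containing $\fm_\la$. Every other primitive ideal containing $\fm_\la$ has an associated variety of larger dimension.

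\subsection{Characters and representations of $W$}
Let $\la$ be dominant and integral. Suppose that $N\in\cO$ has class $\sum c_\mu M(\mu)$, $\mu\in W\la$, in the Grothendieck group. Then we set $[N]=\sum c_\mu\ev_\mu\in\cR_0^*$.

We normalize the Springer correspondence so that the regular orbit goes to the trivial representation. We write $V_e$ and $V_\OO$ for the representations attached to $e$ and to $\OO$ with the trivial local system. We use four known facts.

\begin{itemize}
\item[(F1)] The functor $\mathcal L(M(\la),-)$ of $\ad\fg$-finite maps is an exact functor from $\cO$ to Harish-Chandra bimodules. The class of $\mathcal L(M(\la),M(\mu))$ depends only on the orbit $W_\la\mu$, and the classes for different orbits are linearly independent \cite{BG}, \cite[Chapter 6]{Jantzen}.
\item[(F2)] Let $N\neq0$, and assume that the annihilators of all its composition factors have associated variety $\overline\OO$. Then the lowest term in the Taylor expansion of the function $\sum c_\mu\exp\mu$ at $0\in\fh$ generates a $W$-module isomorphic to $V_\OO$ \cite{Joseph,Hotta}.
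\item[(F3)] Let $\la=\rho$. Consider the classes of the simple modules whose annihilators have associated variety of dimension less than $d$. Their span contains every irreducible $V$ such that $V\otimes\sgn$ lies in the family of a special orbit in $\fg$ of dimension less than $d$ \cite{BV83}.
\item[(F4)] If $V$ corresponds to a local system on an orbit $\OO'\subset\fg^\vee$, then $\OO'$ lies in the closure of the special orbit of the family of $V$ \cite[Proposition 2.2]{GM}. Tensoring families with $\sgn$ induces the Barbasch--Vogan duality, which is an order reversing bijection between special orbits. A distinguished $e$ is special, and $V_e\otimes\sgn=V_\OO$. See \cite{BV85} and \cite[Chapter 13]{Carter}.
\end{itemize}
(The three exceptions to the last equality among special orbits occur for orbits of types $A_4+A_1$ and $E_6(a_1)+A_1$, which are not distinguished.)

\section{The cohomological side}\label{sec_coh}

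\subsection{Fixed points}
In this subsection $e$ is arbitrary and $\la=h/2$ is dominant. Let $\fg^\vee=\bigoplus_i\fg^\vee_i$ be the eigenspace decomposition of $\ad\la$, so that $e\in\fg_1^\vee$. Let $G^\vee_0$ be the centralizer of $\la$. The components of $\cB^h$ are the flag varieties $\cB(\mu)=G_0^\vee\cdot w^{-1}\fb^\vee$, where $\mu=w\la$.

Specializing equivariant Chern classes at $\la$ gives a map $R\to H^*(\cB^h)$. On $\cB(\mu)$ it sends $x\in\fh$ to $\mu(x)+c_1(x)$, and it identifies $\cR(\mu)$ with $H^*(\cB(\mu))$. Set $\cB_e(\mu)=\cB_e\cap\cB(\mu)$.

\begin{prop}\label{prop_surj}
The variety $\cB_e(\mu)$ is either empty or smooth. Its codimension in $\cB(\mu)$ is the number of negative roots $\beta$ of $\fg^\vee$ with $\beta(\mu)=1$. The image of $H^*(\cB(\mu))\to H^*(\cB_e(\mu))$ is $H^*(\cB_e(\mu))^A$.
\end{prop}

\begin{proof}
The pairs $(\fb',y)$ with $\fb'\in\cB(\mu)$ and $y\in\fg_1^\vee\cap\fb'$ form a vector bundle $\mathcal V$ on $\cB(\mu)$. Its corank in the trivial bundle with fiber $\fg_1^\vee$ is the stated number of roots. The projection $\mathcal V\to\fg_1^\vee$ is proper and $G_0^\vee$-equivariant. The orbit $G_0^\vee e$ is open, and the stabilizer of $e$ has component group $A$.

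Over this orbit the projection is therefore a smooth fibration with fiber $\cB_e(\mu)$, and the monodromy invariants are the $A$-invariants. By the global invariant cycle theorem \cite[Th\'eor\`eme 4.1.1]{Deligne}, every invariant class extends to a smooth compactification of $\mathcal V$, hence to $\mathcal V$. Finally, $H^*(\mathcal V)=H^*(\cB(\mu))$, and classes coming from $\mathcal V$ are invariant.
\end{proof}

The last statement was conjectured in \cite[Section 10.2]{HKM}. It can also be deduced from the irreducibility of tempered standard modules for graded affine Hecke algebras.

\subsection{The conormal variety}
For the rest of the section $e$ is distinguished. Let $\sP\subset G^\vee$ be the parabolic with Lie algebra $\fg^\vee_{\geqslant0}$, and let $\fu=\fg^\vee_{>0}$. The orbit $\sP e=G_0^\vee e+\fg^\vee_{\geqslant2}$ is open in $\fu$. The centralizer of $e$ lies in $\sP$, and its identity component is unipotent.

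Let $\Lambda\subset T^*\cB$ be the preimage of $\fu$ under the Springer map. It is the disjoint union of the conormal bundles $\Lambda(\mu)$ to the $\sP$-orbits $\sP\cdot\cB(\mu)$. If $\sP\cdot\cB(\mu')$ lies in the boundary of $\sP\cdot\cB(\mu)$, then $\langle\nu,\mu'\rangle>\langle\nu,\mu\rangle$. So the union $\Lambda^{\geqslant c}$ of the pieces of level at least $c$ is closed.

Each $\Lambda(\mu)$ is an iterated affine bundle over $\cB(\mu)$. Hence the Borel--Moore homology $H_*(\Lambda)$ is filtered by the subspaces $H_*(\Lambda^{\geqslant c})$, with associated graded $\bigoplus_\mu H^*(\cB(\mu))=\cR$. The algebra $\tW$ acts on $H_*(\Lambda)$ and on $H_*(\cB_e)$ by convolution, with $\fh$ acting by Chern classes. We grade both spaces by complex codimension.

\begin{lemma}\label{lem_conormal}
There is an isomorphism of graded $\tW$-modules $\cR\simeq H_*(\Lambda)$ that respects the filtrations by level. On the associated graded it is the identity of each $\cR(\mu)$, up to sign.
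\end{lemma}

\begin{proof}
The closed piece is $\Lambda(\la)=\cB(\la)\times\fu$. Its homology is a $\CC W_\la\ltimes S(\fh)$-submodule isomorphic to $\cR(\la)$. Frobenius reciprocity gives a map $\cR\to H_*(\Lambda)$.

Let $w$ be shortest in $wW_\la$. By \cite[Section 3.4]{CG}, the class $w[\Lambda(\la)]$ equals $\pm[\overline{\Lambda(w\la)}]$ plus classes of conormal bundles to orbits in the boundary of $\sP\cdot\cB(w\la)$. Chern classes preserve supports and generate $H^*(\cB(w\la))$. The lemma follows.
\end{proof}

Set $E=H_*(\cB_e)^A$. Its degree zero part is $E_0=V_e$. The map $\Lambda\to\fu$ is a fibration over the open orbit $\sP e$. Gysin restriction to the fiber over $e$ gives a map of graded $\tW$-modules
\[
r\colon\cR=H_*(\Lambda)\longrightarrow E.
\]
We denote its kernel by $\cK$.

\begin{prop}\label{prop_grK}
The map $r$ is surjective, and $\gr\cK=\ker\big(\cR\to H^*(\cB_e^h)\big)$.
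\end{prop}

\begin{proof}
The fiber of $\Lambda(\mu)$ over $e$ is $\cB_e\cap\sP\cdot\cB(\mu)$. It is a vector bundle over $\cB_e(\mu)$ and has no odd homology \cite[Section 3]{DLP}. So the filtration of $H_*(\cB_e)$ by level has associated graded $\bigoplus_\mu H^*(\cB_e(\mu))$, compatibly with the action of $A$.

The map $r$ is filtered. Up to signs, $\gr r$ is the sum of the restriction maps $H^*(\cB(\mu))\to H^*(\cB_e(\mu))^A$. These are surjective by Proposition \ref{prop_surj}. Hence $r$ is surjective and strict, and $\gr\ker r=\ker\gr r$.
\end{proof}

\subsection{Relations in degree zero}

\begin{theorem}\label{thm_generation}
The $S(\fh)$-module $\cK$ is generated by its degree zero part $\cK_0$.
\end{theorem}

\begin{proof}
\emph{Step 1.} Let $Y=G^\vee\times^\sP\fu$ and $d=\dim Y$. Let $\pi$ be the projective map from $Y$ to the nilpotent cone of $\fg^\vee$. Let $j\colon Y^\circ\to Y$ be the inclusion of the open $G^\vee$-orbit, and let $Z$ be its complement.

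Since $e$ is distinguished, $\dim\fg_0^\vee=\dim\fg_1^\vee$. So $\fu\setminus\sP e$ is given by the equation $\det(\ad y_1\colon\fg_0^\vee\to\fg_1^\vee)=0$, where $y_1$ is the component of $y\in\fu$ in $\fg_1^\vee$. Thus $Z$ is a hypersurface.

Let $\Spr$ be the perverse Springer sheaf. For a $G^\vee$-equivariant complex $\mathcal F$ on $Y$, set
\[
\VV^k(\mathcal F)=\Hom_{G^\vee}(\pi_*\mathcal F,\Spr[k]).
\]
The algebra $S(\fh)$ acts on $\VV(\mathcal F)$ through $\Spr$, with $\fh$ raising $k$ by two. Let $\eta\in H^2_{G^\vee}(Y)=H^2_\sP(\mathrm{pt})$ be the class of an ample line bundle on $G^\vee/\sP$. It is $\pi$-ample, and it acts on $\VV(\mathcal F)$ functorially in $\mathcal F$. By base change,
\[
\VV^k(\CC_Y[d])=H^\sP_{2\dim\Lambda-k}(\Lambda),\qquad \VV(j_!\CC_{Y^\circ}[d])=H_*^{Z_{G^\vee}(e)}(\cB_e)=E.
\]

The pieces $\Lambda(\mu)$ show that $H_*^\sP(\Lambda)$ is pure and even, and that the forgetful map $H_*^\sP(\Lambda)\to H_*(\Lambda)=\cR$ is surjective. This map kills the image of $\eta$. Its composition with $r$ is the restriction map $\VV(\CC_Y[d])\to\VV(j_!\CC_{Y^\circ}[d])$. Let $\widetilde\cK$ be the kernel of this restriction. Then $\widetilde\cK$ surjects onto $\cK$, so it suffices to prove that
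\begin{equation}\label{eq_gen}
\widetilde\cK^{k}=\fh\,\widetilde\cK^{k-2}+\eta\,\widetilde\cK^{k-2}\qquad\text{for } k\geqslant2.
\end{equation}

\emph{Step 2.} We claim that $\widetilde\cK^k$ is the image of $\VV^{k-1}(\IC_Z)$. By the triangle $j_!\CC_{Y^\circ}\to\CC_Y\to\CC_Z$, it is the image of $\VV^{k-1}(\CC_Z[d-1])$. As $Z$ is a hypersurface, $\CC_Z[d-1]$ is perverse. It surjects onto $\IC_Z$, and the kernel $\mathcal P$ has weights at most $d-2$ \cite[Section 4.5]{Saito}.

Twist $\Spr$ so that it is pure of weight $d$. The equivariant $\Hom$ spaces carry mixed Hodge structures, computed on smooth finite dimensional approximations of the classifying space. The space $\VV^k(\CC_Y[d])$ is pure of weight $k$, while $\VV^{k-1}(\mathcal P)$ has weights at least $k+1$. By strictness, each element of $\widetilde\cK^k$ lifts to an element of weight at most $k$ in $\VV^{k-1}(\CC_Z[d-1])$. This lift vanishes in $\VV^{k-1}(\mathcal P)$, so it comes from $\VV^{k-1}(\IC_Z)$. The claim follows.

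\emph{Step 3.} Let $\mathcal G$ be an equivariant perverse sheaf on the nilpotent cone. The sheaf $\Spr$ is parabolically induced from the maximal torus, and the left adjoint of induction is $t$-exact \cite[Section 4]{AHR}. Therefore
\[
\bigoplus_k\Hom_{G^\vee}(\mathcal G,\Spr[k])=S(\fh)\otimes\Hom(\mathcal G,\Spr).
\]
By the decomposition theorem, $\pi_*\IC_Z\simeq\bigoplus_i\mathcal G_i[-i]$, where $\mathcal G_i={}^pH^i(\pi_*\IC_Z)$. Passing to perverse cohomology thus gives
\[
\VV^n(\IC_Z)\big/\fh\,\VV^{n-2}(\IC_Z)\simeq\Hom(\mathcal G_{-n},\Spr).
\]
On these quotients $\eta$ acts by composition with $\eta\colon\mathcal G_{-n}\to\mathcal G_{-n+2}$. By the relative hard Lefschetz theorem \cite{BBD}, the latter map is a split injection for $n\geqslant1$. Hence
\[
\VV^n(\IC_Z)=\fh\,\VV^{n-2}(\IC_Z)+\eta\,\VV^{n-2}(\IC_Z)\qquad\text{for } n\geqslant1.
\]
Taking $n=k-1$ and using Step 2, we obtain \eqref{eq_gen}.
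\end{proof}

\section{A counterexample}\label{sec_counter}

We start with a computation for $\mathfrak{sp}_6$, in the standard coordinates with $\rho=(3,2,1)$.

\begin{lemma}\label{lem_sp6}
Let $I'\subset U(\mathfrak{sp}_6)$ be the maximal ideal with infinitesimal character $\la'=(1,1,0)$. The local factor of $\cC_\nu(U(\mathfrak{sp}_6)/I')$ at $(1,0,-1)$ is not reduced.
\end{lemma}

\begin{proof}
The ideal $I'$ is the special unipotent ideal attached to the orbit $(3,3,1)$ in $\mathfrak{so}_7$. Its associated variety is the closure of the orbit $(2,2,2)$, which has dimension $12$ and trivial Lusztig quotient. By \cite[Theorem III]{BV85}, the quotient by $I'$ is the only simple Harish-Chandra bimodule annihilated by $I'$ on both sides.

This bimodule contains the trivial $\ad$-type, which occurs only once in $U_{\la'}$. So it is not a composition factor of the image $\bar I'$ of $I'$ in $U_{\la'}$. It follows that $\bar I'/\bar I'^2=0$.

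Put $\mu_s=(1+s,s,-1+s)$ with $s^2=0$. Then $\mu_s-\rho$ is a character of the Siegel parabolic with values in $\CC[s]/(s^2)$. Let $N$ be the induced module. Invariant polynomials evaluated at $\mu_s$ are even in $s$, so $N$ is a $U_{\la'}$-module.

The composition factors of $N$ have Gelfand--Kirillov dimension at most $6$. Their annihilators thus have associated varieties of dimension at most $12$, and so they are equal to $I'$. Hence $N$ is killed by a power of $\bar I'$, and therefore by $\bar I'$. The highest weight space $\CC[s]/(s^2)$ of $N$ is then a nonreduced quotient of the Cartan subquotient, supported at $(1,0,-1)$.
\end{proof}

Now let $\fg^\vee$ be of type $F_4$, with long simple roots $\alpha_1,\alpha_2$ and short simple roots $\alpha_3,\alpha_4$. Let $e$ be of type $F_4(a_2)$. The values of $\la=h/2$ on the simple roots are $(0,1,0,1)$. The dual orbit is $A_1+\widetilde A_1$, which is simply connected \cite[Chapter 13]{Carter}. So $\Gamma$ and Lusztig's quotient are trivial, and $\cA=U/I$.

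\begin{prop}\label{prop_counter}
For every $\nu$, the map $R\to\cC_\nu(U/I)$ does not factor through the image of $R$ in $H^*(\cB_e^h)$.
\end{prop}

\begin{proof}
The roots $\alpha_1,\alpha_2,\alpha_3$ span a subsystem of type $B_3$. Let $\fl'\subset\fg$ be the dual Levi subalgebra. Its derived algebra is $\mathfrak{sp}_6$, and $\la$ restricts to $\la'=(1,1,0)$. Let $\mu$ be the element of the orbit of $\la$ under $W(B_3)$ that restricts to $(1,0,-1)$.

The centralizer in $U$ of the center of $\fl'$ acts on the $\fl'$-submodule of $L(\la)$ generated by the highest weight vector. This submodule is the simple $\mathfrak{sp}_6$-module $L(\la')$, whose annihilator is $I'$, and the action is given by the Harish-Chandra projection to $U(\fl')$. Since $I$ kills $L(\la)$, we obtain a surjection
\[
\cC_\nu(U/I)\twoheadrightarrow\cC_\nu(U(\mathfrak{sp}_6)/I').
\]
It is induced by restricting functions on $\fh^*$ to the affine subspace through $\la$ parallel to the roots of $\fl'$. By Lemma \ref{lem_sp6}, the local factor of $\cC_\nu(U/I)$ at $\mu$ is not reduced.

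On the other hand, $\cB(\mu)\simeq\mathbb P^1\times\mathbb P^1$. The negative roots $-\alpha_3$ and $-\alpha_2-2\alpha_3$ of $\fg^\vee$ both take the value $1$ on $\mu$. By Proposition \ref{prop_surj}, the variety $\cB_e(\mu)$ is finite, so its cohomology ring is reduced.
\end{proof}

\section{Traces and Cartan subquotients}\label{sec_traces}

In this section $\la$ is dominant and integral. The pair $(\cA,\Gamma)$ is either the one from Proposition \ref{prop_LMBM}, or $(U_\la/J,1)$ for an ideal $J$. We write $\pr\colon\cA\to\cA^\Gamma$ for the averaging map.

\subsection{The $D$-module of twisted traces}
Write the algebra of differential operators on $G$ as $D=\CC[G]\otimes U$, where $U$ consists of the left invariant operators. Then $\CC[G]\otimes\cA^\Gamma$ is a quotient $D$-module of $D$. For $a,b\in\cA$, consider its element
\[
r_{a,b}(g)=\pr(ab)-\pr\big((g^{-1}\cdot b)\,a\big).
\]
The left invariant vector field $x\in\fg$ takes the function $g^{-1}\cdot b$ to $-[x,g^{-1}\cdot b]$. Hence
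\begin{equation}\label{eq_r}
u\cdot r_{a,b}=r_{ua,b}\qquad\text{for } u\in U.
\end{equation}
So the $\CC[G]$-span of the $r_{a,b}$ is a $D$-submodule. Let $\cM(\cA)$ be the quotient by it. The fiber of $\cM(\cA)$ at $g$ is dual to the space of $\Gamma$-invariant $g$-traces on $\cA$.

For $x\in\fg$, the element $r_{1,x}$ is the vector field $\ad x$ of the conjugation action. Thus $\cM(\cA)$ is a quotient of the Harish-Chandra system
\[
\cM_\la=D/(D\ad\fg+D\fm_\la).
\]

Let $\fh^\circ$ be the set of $m\in\fh$ for which $\exp m\in T$ is regular. The map $G/T\times\fh^\circ\to G^{\mathrm{rs}}$ is a connected Galois cover of the regular semisimple locus, with group $W\ltimes\ker(\exp)$. Let $\delta$ be the Weyl denominator. By Harish-Chandra's theorem on radial parts (see \cite[Section 1]{Ginzburg}), $\cM_\la$ is a flat connection of rank $|W|$ on $G^{\mathrm{rs}}$. Its solutions on the cover are the functions
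\[
F_\phi(m)=\delta(m)^{-1}\phi(\exp_\cR m),\qquad\phi\in\cR^*,
\]
where $\exp_\cR$ is the exponential in the algebra $\cR$.

The group $W$ acts on solutions by the sign twisted action on $\cR^*$. An element $\gamma\in\ker(\exp)$ acts by the transpose of $\exp(\gamma^\circ)$. A subspace is stable under this unipotent operator if and only if it is stable under $\gamma^\circ$. Hence the local subsystems are exactly the $\tW$-submodules of $\cR^*$.

\begin{definition}
Let $\Theta(\cA)\subset\cR^*$ be the $\tW$-submodule of solutions of $\cM(\cA)$. Set $\Theta_0(\cA)=\Theta(\cA)\cap\cR_0^*$.
\end{definition}

For $m\in\fh^\circ$, put $\tau_{\phi,m}(u)=(uF_\phi)(\exp m)$. The map $\phi\mapsto\tau_{\phi,m}$ identifies $\Theta(\cA)$ with the space of $\Gamma$-invariant $\exp(m)$-traces on $\cA$.

\subsection{The limit $q\to0$}
The algebra $\cC_\nu(\cA)^\Gamma$ is the image of $\cC_\nu(U_\la)=\cR$. Hence $\oC_\nu(\cA)^\Gamma$ is also a quotient of $\cR$.

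\begin{prop}\label{prop_limit}
$(a)$ The kernel of $\cR\to\oC_\nu(\cA)$ is $\gr(\Theta(\cA)^\perp)$.

$(b)$ If $N$ is an $\cA$-module lying in $\cO$, then $[N]\in\Theta_0(\cA)$.
\end{prop}

\begin{proof}
Let $\Bbbk$ be the localization of $\CC[q]$ at all $1-q^i$, $i\geqslant1$. Let $\mathsf M$ be the $\Gamma$-invariant part of the quotient of $\Bbbk\otimes\cA^0$ by the relations $ba=q^iab$, for $a\in\cA^i$, $b\in\cA^{-i}$, $i\geqslant0$. It is a quotient of the same module for $U_\la$.

In the associated graded of the latter module for the PBW filtration, every product of elements of degrees $-i$ and $i>0$ is killed by the unit $1-q^i$. So this associated graded is a quotient of $\Bbbk\otimes R/(R^W_+)$. Thus $\mathsf M$ is finitely generated, and $\Bbbk\otimes R\to\mathsf M$ is surjective. Let $Q$ be its kernel.

Let $0<|q_0|<1$ and $m=-\nu\log q_0$. The fiber of $\mathsf M$ at $q_0$ is dual to the space of $\Gamma$-invariant $\exp(m)$-traces. So $\mathsf M$ has rank $\dim\Theta(\cA)$. The $\Gamma$-invariant $q$-traces form the $\CC[[q]]$-module $\Hom_\Bbbk(\mathsf M,\CC[[q]])$, which is therefore free of the same rank.

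Let $p(\beta)$ be Kostant's partition function. For $f\in R$ put $f_\beta(\xi)=f(\xi-\beta)$. For $\phi=\sum_\mu\phi_\mu\in\bigoplus_\mu\cR(\mu)^*$ define
\[
\mathsf t_\phi(f)=\sum_{\mu,\beta}p(\beta)\,q^{\langle\nu,\la-\mu+\beta\rangle}\phi_\mu(f_\beta)\in\CC[[q]].
\]
This series converges for $|q|<1$. Expanding $\delta^{-1}$, we find that for $f\in R$
\[
\tau_{\phi,m}(f)=q_0^{\langle\nu,\rho-\la\rangle}\,\mathsf t_{\phi\circ\exp(m^\circ)}(f)\big|_{q=q_0}.
\]
The space $\Theta(\cA)$ is stable under $\exp(\pm m^\circ)$, and $F_\phi$ is determined by the restriction of $\tau_{\phi,m}$ to $R$. Letting $q_0$ vary, we conclude that
\begin{equation}\label{eq_crit}
\phi\in\Theta(\cA)\iff\mathsf t_\phi\ \text{vanishes on}\ Q.
\end{equation}

Choose a basis of $\Theta(\cA)$ whose leading parts form a basis of $\gr\Theta(\cA)$. Let $\phi$ be a basis element with leading part of level $c$. Then $q^{c-\langle\nu,\la\rangle}\mathsf t_\phi$ defines an invariant $q$-trace, and its constant term on $R$ is the leading part of $\phi$. These constant terms are linearly independent. So the $q$-traces just constructed form a basis of $\Hom_\Bbbk(\mathsf M,\CC[[q]])$. Averaging a $q$-trace over $\Gamma$ does not change its restriction to $R$. Hence the kernel in (a) is $(\gr\Theta(\cA))^\perp$, as required.

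For (b), let $N_i$ be the eigenspace of $\nu$ in $N$ with eigenvalue $\langle\nu,\la-\rho\rangle-i$. Then $a\mapsto\sum_iq^i\tr(a|N_i)$ is a $q$-trace. Its average over $\Gamma$ restricts to $\mathsf t_{[N]}$ on $R$. Now apply \eqref{eq_crit}.
\end{proof}

\begin{lemma}\label{lem_support}
Suppose that $\mu$ lies in the support of $\cC_\nu(\cA)^\Gamma$. Then there is an $\cA$-module $N\in\cO$ such that the leading part of $[N]$ contains $\ev_\mu$ with a positive coefficient.
\end{lemma}

\begin{proof}
Let $\mathfrak i_\mu\subset R$ be the ideal of $\mu$, and set $N=\cA/(\cA\cA^{>0}+\cA\mathfrak i_\mu)$. This module is finitely generated over $U$ and $\fh$-semisimple, and its degrees are bounded above. So it lies in $\cO$. Its top degree component is $\cC_\nu(\cA)/\cC_\nu(\cA)\mathfrak i_\mu$. The image of $1$ there has weight $\mu-\rho$. It is nonzero, because $\cC_\nu(\cA)^\Gamma$ is a direct summand of the right $R$-module $\cC_\nu(\cA)$.
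\end{proof}

\subsection{Characters of $\cA$-modules}

\begin{prop}\label{prop_socle}
Let $e$ be distinguished and let $\cA$ be the canonical quantization. Then $\Theta_0(\cA)=E_0^*$ as subspaces of $\cR_0^*$.
\end{prop}

\begin{proof}
First we show that $\Theta_0(\cA)$ is spanned by the classes $[N]$ of $\cA$-modules in $\cO$. This statement does not involve $\nu$, so we may assume that $\nu$ separates the points of $W\la$. Let $\phi\in\Theta_0(\cA)$ have leading part $c\ev_\mu$ with $c\neq0$. By Proposition \ref{prop_limit}(a), $\mu$ lies in the support of $\cC_\nu(\cA)^\Gamma$. By Lemma \ref{lem_support} and Proposition \ref{prop_limit}(b), we can lower the level of $\phi$ by subtracting a multiple of some $[N]$. Induction proves the claim. The span is nonzero, since $\cA\otimes_UL(\la)$ contains $L(\la)$.

In the rest of the proof we use the untwisted permutation action of $W$ on $\cR_0^*=\CC[W/W_\la]$. Let $N\in\cO$ be an $\cA$-module. The bimodule $\mathcal L=\mathcal L(M(\la),N)$ is a left $\cA$-module, and it is killed on the right by $\fm_\la$. The left and right annihilators of a simple Harish-Chandra bimodule have the same associated variety. So the composition factors of $\mathcal L$ are killed by $I$ on both sides.

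It follows that the filtration $\mathcal LI^k$ is finite, and that its quotients are left $\cA$-modules in the category of Proposition \ref{prop_LMBM}(b). An equivariant module over the algebra of functions on $\Gamma$ is a multiple of the regular representation. So the class of $\mathcal L$ is a multiple of the class of $\cA$.

By (F1), the space of $W_\la$-coinvariants of $\Theta_0(\cA)$ is therefore at most one dimensional. The multiplicity of an irreducible module in $\CC[W/W_\la]$ is the dimension of its $W_\la$-coinvariants. Hence $\Theta_0(\cA)$ is irreducible, and it occurs in $\cR_0^*$ exactly once. By (F2) it is isomorphic to $V_\OO$. After the sign twist it becomes $V_e$, by (F4). Since also $E_0^*\simeq V_e$, the two subspaces coincide.
\end{proof}

\section{The refined Hikita--Nakajima conjecture}\label{sec_main}

\subsection{The distinguished case}
Let $\widetilde G\to G$ be the Grothendieck--Springer map. It is small, so the direct image of $\cO_{\widetilde G}$ is a sum of simple $D$-modules $\cS_V$ with full support. Here $V$ is an irreducible $W$-module, and it is the monodromy of the solutions of $\cS_V$ on $G^{\mathrm{rs}}$.

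\begin{lemma}\label{lem_factors}
For integral $\la$, the module $\cM_\la$ has finite length, and all its composition factors are of the form $\cS_V$.
\end{lemma}

\begin{proof}
Set $\mathbf N=D/D\ad\fg$. It is a right module over the algebra $D(T)^W$ of invariants of the dot action. By \cite[Theorem 1.6]{Ginzburg}, the functor $\mathbf N\otimes_{D(T)^W}-$ on $D(T)$-modules is exact and is isomorphic to parabolic induction.

The $D(T)^W$-module $D(T)^W/D(T)^W\fm_\la$ is a direct summand of $D(T)/D(T)\fm_\la$. So $\cM_\la$ is a direct summand of the module induced from $D(T)/D(T)\fm_\la$. As $\la$ is integral, $D(T)/D(T)\fm_\la$ is a finite iterated extension of copies of $\CC[T]$. The induction of $\CC[T]$ is the direct image of $\cO_{\widetilde G}$.
\end{proof}

In particular, the composition factors of a subquotient of $\cM_\la$ can be read off from its solutions. From now on $e$ is distinguished and $\la=h/2$.

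\begin{lemma}\label{lem_nosections}
Let $V$ be an irreducible constituent of $E_{>0}$. Then $\cS_V$ has no nonzero global section killed by $\fm_\la$.
\end{lemma}

\begin{proof}
By \cite{BM}, the representation $V$ corresponds to a local system on an orbit strictly larger than the orbit of $e$. By (F4), $V\otimes\sgn$ lies in the family of a special orbit of dimension less than $\dim\OO$.

Let $J\subset U_\rho$ be the intersection of the primitive ideals whose associated variety has dimension less than $\dim\OO$. By (F3) and Proposition \ref{prop_limit}(b), $V$ occurs in $\Theta(U_\rho/J)$. By Lemma \ref{lem_factors}, $\cS_V$ is then a subquotient of $\CC[G]\otimes U_\rho/J$.

Let $s$ be a nonzero section of $\cS_V$. The $U$-module $Us$ is a subquotient of $F\otimes U_\rho/J$ for a finite dimensional $G$-module $F\subset\CC[G]$. The image of $U$ in $\operatorname{End}(F)\otimes U_\rho/J$ has Gelfand--Kirillov dimension less than $\dim\OO$. So the annihilator of $Us$ has an associated variety of dimension less than $\dim\OO$. If $\fm_\la s=0$, then this annihilator is a proper ideal containing $\fm_\la$. It is then contained in $I$, and its associated variety contains $\overline\OO$. This is a contradiction.
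\end{proof}

\begin{theorem}\label{thm_traces}
We have $\Theta(\cA)=\cK^\perp=E^*$.
\end{theorem}

\begin{proof}
For a $\tW$-submodule $\Theta\subset\cR^*$, let $\cM_\Theta$ be the quotient of $\cM_\la$ by the sections that annihilate $F_\phi$ for all $\phi\in\Theta$. Its local system of solutions is $\Theta$. Let $\cM'$ be the kernel of $\cM_{E^*}\to\cM_{E_0^*}$. By Lemma \ref{lem_factors}, the composition factors of $\cM'$ are the $\cS_V$ with $V\subset E_{>0}$. By Lemma \ref{lem_nosections}, $\cM'$ has no nonzero section killed by $\fm_\la$.

By Proposition \ref{prop_socle}, $\cM_{E_0^*}$ is a quotient of $\cM(\cA)$. So for $u\in I$, the class of $u$ in $\cM_{E^*}$ lies in $\cM'$. It is killed by $\fm_\la$, so it vanishes. Thus $\cM_{E^*}$ is a quotient of $D/DI=\CC[G]\otimes\cA^\Gamma$. In the same way, the class of $r_{a,b}$ lies in $\cM'$. It is killed by $\fm_\la$ because of \eqref{eq_r}, so it vanishes too. Hence $\cM_{E^*}$ is a quotient of $\cM(\cA)$. This means that $\Theta(\cA)^\perp\subset\cK$.

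By Proposition \ref{prop_socle} again, the image of $\Theta(\cA)^\perp$ in $\cR/\cR_{>0}$ is $\cK_0$. Therefore $\Theta(\cA)^\perp+\cK_{>0}=\cK$. By Theorem \ref{thm_generation} we have $\cK_{>0}=\fh\cK$. Since $\fh$ acts nilpotently, Nakayama's lemma gives $\Theta(\cA)^\perp=\cK$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro_dist}]
Part (a) is Theorem \ref{thm_traces}. Together with Propositions \ref{prop_limit} and \ref{prop_grK}, it gives
\begin{equation}\label{eq_kernels}
\ker\big(R\to\oC_\nu(\cA)\big)=\ker\big(R\to H^*(\cB_e^h)\big).
\end{equation}
The image of the first map is $\oC_\nu(\cA)^\Gamma$. The image of the second is $H^*(\cB_e^h)^A$, by Proposition \ref{prop_surj}. This proves (b).
\end{proof}

\begin{cor}\label{cor_radical}
The ideal \eqref{eq_kernels} has the same radical as $\ker(R\to\cC_\nu(\cA))$.
\end{cor}

\begin{proof}
Let $\mu$ lie in the support of $\cC_\nu(\cA)^\Gamma$, and take $N$ as in Lemma \ref{lem_support}. By Proposition \ref{prop_limit}, the leading part of $[N]$ vanishes on the ideal \eqref{eq_kernels}. It is a combination of evaluations in which $\ev_\mu$ occurs. So the ideal vanishes at $\mu$. The other inclusion is clear.
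\end{proof}

\begin{proof}[Proof of Proposition \ref{intro_counter}]
By Theorem \ref{intro_dist}(b), $\cC_\nu(U/I)$ surjects onto $H^*(\cB_e^h)^A$. By Proposition \ref{prop_counter}, this surjection is not injective. The dimensions of these two algebras are the ranks of $\Img\mathsf b$ and $\Img\mathsf a$ over $\CC[\hbar]$. So both conjectures fail.
\end{proof}

\subsection{Arbitrary nilpotent elements}\label{sec_general}
Now let $e$ be arbitrary, and take $\fl^\vee$ to be a standard Levi subalgebra containing the triple. Decompose $\fh^*=\fh_L^*\oplus\fz$, where $\fh_L=\fh\cap[\fl,\fl]$, and set $R_L=\CC[\fh_L^*]$. We represent each class in $W/W_L$ by the element $w$ with $w\Delta_L^+\subset\Delta^+$. Then $w^{-1}\nu$ is regular dominant for $\fl$. Define
\[
\sigma_w\colon\CC[\fh^*\oplus\fz]\to R_L\otimes\CC[\fz],\qquad(\sigma_wF)(\xi,z)=F(w(\xi+z),z).
\]

The contracting torus $\CC^\times$ acts on $\cB_e$ through $h$. We normalize its equivariant parameter so that $\hbar=1$ corresponds to $h/2$. The map $\mathsf a$ sends $x\in\fh$ to the equivariant Chern class of the corresponding line bundle, and it is linear over $\CC[\fz,\hbar]$.

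The sheaf $\cD$ is obtained from $\cA_L\otimes\CC[\fz]$ by normalized parabolic induction \cite[Section 4.6]{LMBM}. We need only its local description. Let $\Omega_w\subset G/P$ be the translate by $w$ of the open cell around $P$. Then
\[
\cD_w=D(\Omega_w)\otimes\cA_L\otimes\CC[\fz],
\]
and the comoment map sends $x\in\fh$ to
\begin{equation}\label{eq_comoment}
\xi_x+\Phi_L(w^{-1}x)+(w^{-1}x)|_\fz .
\end{equation}
Here $\xi_x$ is the action of $x$ on half densities on $\Omega_w$, and $\Phi_L$ is the comoment map of $\cA_L$, extended by zero to the center of $\fl$.

Composing with our embedding $R\subset U$, we obtain a map $\mathsf b_1\colon\CC[\fh^*\oplus\fz]\to\bigoplus_w\cC_\nu(\cD_w)$. The map $\mathsf b$ is its homogenization: $\mathsf b(F)=\hbar^k\,\mathsf b_1(F|_{\hbar=1})$ for $F$ homogeneous of degree $k$. Up to inverting $\hbar$ in the target, which does not affect the image, this is the map of \cite[Section 10.4.2]{HKM}.

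\begin{lemma}\label{lem_chart}
We have
\[
\cC_\nu(\cD_w)=\cC_{w^{-1}\nu}(\cA_L)\otimes\CC[\fz],\qquad\oC_\nu(\cD_w)=\oC_{w^{-1}\nu}(\cA_L)\otimes\CC[\fz].
\]
The $w$-component of $\mathsf b_1$ is the composition of $\sigma_w$ with the natural map from $R_L\otimes\CC[\fz]$.
\end{lemma}

\begin{proof}
The Weyl algebra $D(\Omega_w)$ is generated by coordinates and derivatives of nonzero degrees. So its Cartan subquotient is $\CC$, and the first equality follows. The image of $\xi_x$ in $\CC$ is the highest weight of the Fock module evaluated at $x$, that is,
\[
-\tfrac12\sum_{\alpha\in\Delta^+\setminus w\Delta_L}\alpha(x)=-\rho(x)+\rho_L(w^{-1}x).
\]
Substituting this in \eqref{eq_comoment} and adding $\rho(x)$, we get the statement about $\sigma_w$.

The filtration argument from the proof of Proposition \ref{prop_limit} shows that a $\CC((q))$-valued twisted trace on $D(\Omega_w)$ is determined by its value at $1$. The character of the Fock module gives a $q$-trace $\tau_0$ with $\tau_0(1)=1$.

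Let $B=\cA_L\otimes\CC[\fz]$, and let $\tau$ be a $q$-trace on $D(\Omega_w)\otimes B$, extended by zero to the nonzero degrees. For $b\in B$, the functional $\tau(-\otimes b)$ is a twisted trace on $D(\Omega_w)$. Hence $\tau=\tau_0\otimes\tau(1\otimes-)$. Conversely, the product of $\tau_0$ with any $q$-trace on $B$ is a $q$-trace. Thus $\oC_\nu(\cD_w)=\oC_{w^{-1}\nu}(B)$. Finally, a $q$-trace on $B$ is an arbitrary family of $q$-traces on $\cA_L$ indexed by a basis of $\CC[\fz]$. This gives the second equality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro_main}]
The variety $\widetilde S(e)$ has the same equivariant cohomology as $\cB_e$, and $\cB_e$ has no odd cohomology \cite{DLP}. So this cohomology is free over $\CC[\fz,\hbar]$, and it embeds in the equivariant cohomology of the fixed locus. In particular, $\ker\mathsf a$ is a homogeneous ideal, and $\hbar$ is not a zero divisor modulo it. Hence $\ker\mathsf a$ is the homogenization of its specialization at $\hbar=1$. The same holds for $\ker\mathsf b$ and $\ker\overline{\mathsf b}$ by definition. We may therefore set $\hbar=1$.

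The locus $\cB^{T_e}$ is a disjoint union of copies of the flag variety $\cB_L$ of $\fl^\vee$. They are indexed by $W/W_L$, and the copy with index $w$ contains $w^{-1}\fb^\vee$. So the fixed locus of $T_e\times\CC^\times$ in $\cB_e$ is a disjoint union of copies of $(\cB_L)_e^h$. On the copy with index $w$, the line bundle of $x\in\fh$ restricts to the line bundle of $w^{-1}x$, and $\fz$ acts on its fibers by $(w^{-1}x)|_\fz$. Setting $\mathcal J_L=\ker(R_L\to H^*((\cB_L)^h_e))$, we obtain
\[
\ker\mathsf a|_{\hbar=1}=\bigcap_w\sigma_w^{-1}\big(\mathcal J_L\otimes\CC[\fz]\big).
\]

Apply \eqref{eq_kernels} to $[\fl,\fl]$ and $w^{-1}\nu$. By Lemma \ref{lem_chart}, $\ker\overline{\mathsf b}|_{\hbar=1}$ is given by the same intersection. This proves that $\ker\mathsf a=\ker\overline{\mathsf b}$. By Corollary \ref{cor_radical} and Lemma \ref{lem_chart}, the ideal $\ker\mathsf b|_{\hbar=1}$ has the same radical as this intersection. So the kernel of $\Img\mathsf b\to\Img\overline{\mathsf b}$ is nilpotent.
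\end{proof}

\section{A corollary and further directions}\label{sec_further}

In \cite[Section 10.3]{HKM}, highest weights are related to fixed points of Springer fibers when $e$ is regular in a Levi. We obtain the corresponding statement at the other extreme.

\begin{cor}
Let $e$ be distinguished. There is a nonzero $\cA$-module generated by a vector of weight $\mu-\rho$ that is killed by $\cA^{>0}$ if and only if $\mu\in W\la$ and $\cB_e(\mu)\neq\varnothing$. In particular, this set of weights does not depend on $\nu$.
\end{cor}

\begin{proof}
By the proof of Lemma \ref{lem_support}, such a module exists if and only if $\mu$ lies in the support of $\cC_\nu(\cA)^\Gamma$. By Corollary \ref{cor_radical}, this is the support of $H^*(\cB_e^h)$.
\end{proof}

Two questions remain open. First, is $\oC_\nu(\cA)\simeq H^*(\cB_e^h)^{A'}$ for every distinguished $e$? Theorem \ref{intro_dist} proves this when $\Gamma=1$, and proves it on the $\Gamma$-invariants in general. The other isotypic components would require a version of Theorem \ref{thm_generation} for nontrivial local systems. Second, does Theorem \ref{intro_main} extend to parabolic Slodowy varieties? This would require comparing traces on $\cA$ with traces on its Whittaker reductions.

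\end{document}
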